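\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\X{\mathbf{X}}
\def\Z{\mathbf{Z}}
\def\E{\mathbb{E}}
\def\Ind{\mathrm{Ind}}
\def\Remp{R_{\mathrm{emp}}}
\def\Rgood{R_{\mathrm{good}}}

\title{Achievable Rates over Individual Channels -- a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider communication over an individual channel, where no law relates the output $\y$ to the input $\x$, and the rate to be attained is a function of the two sequences. Lomnitz and Feder showed that, with an input distribution $Q$, the asymptotically achievable rate functions are exactly those bounded asymptotically by $\frac1n\log\frac{f(\x|\y)}{Q(\x)}$ for some conditional distribution $f$. We give a short proof in which $f$ is read off the code: it is the distribution of the re-encoded decision of the decoder, averaged over the rate. The converse then requires no tail bound, moment estimate or normalization. The same observation sharpens the converse for rate adaptive systems. We also shorten the analysis of the Lomnitz--Feder feedback scheme, with no loss in its constants.
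\end{abstract}

\section{Introduction}

This paper concerns the ``individual channel'' model of Lomnitz and Feder \cite{LF11,LF12}. The encoder and the decoder share randomness, and the input $\x$ must follow a given prior $Q$. The output $\y$ is an arbitrary sequence. No rate can be promised in advance, so the promise takes the form of a \emph{rate function} $\Remp(\x,\y)$, evaluated on the sequences that occurred.

A binary channel with an arbitrary additive noise sequence illustrates the idea. Shayevitz and Feder \cite{SF09} used feedback to approach one bit minus the empirical entropy of the noise, and Eswaran \textit{et al.} \cite{ESSG10} treated more general channels with an individual state sequence. In \cite{LF11} the channel model was dropped altogether, and the empirical mutual information was shown to be achievable. The general answer came in \cite[Theorem~5]{LF12}: asymptotically, to choose a rate function is to choose a conditional distribution of the input given the output. When this distribution is causal, a feedback scheme attains the rate adaptively \cite[Theorems~7 and~8]{LF12}.

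Our main objective is a simpler proof of the characterization. We also prove the two theorems on adaptivity, so that the whole path from the definitions to the feedback scheme is in one place. No result of \cite{LF12} is used in the proofs.

\section{Overview}

The substance of the characterization is its reverse part, where a conditional distribution has to be produced from the existence of codes. In \cite{LF12} it is produced from the rate function. The codes give a tail bound for $\Remp$, a comparison with a uniform variable turns this into a moment bound, the moment bound gives an asymptotic criterion of Chernoff type, and an exponential tilt of $Q$ is then normalized.

We take the distribution from the code itself. Give $\y$ to the decoder and feed its decision back into the encoder. The result is a random input sequence, with some distribution $f(\cdot|\y)$. If there are $M$ messages and the error probability at $(\x,\y)$ is at most $\epsilon$, then each message contributes at least $(1-\epsilon)Q(\x)$ to $f(\x|\y)$. Hence $f/Q\ge(1-\epsilon)M$, which is the desired inequality at one rate. Averaging over the rates completes the proof.

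Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:char} proves the characterization (Theorem~\ref{thm:main}) and draws some further conclusions from the proof. Section~\ref{sec:adapt}, which is independent of it, treats the feedback scheme. Section~\ref{sec:comments} compares the arguments with earlier ones and gives their sources.

\section{Definitions}\label{sec:def}

The definitions are those of \cite[Section~III]{LF12}.

\subsection{Notation}

The input is $\x\in\mathcal X^n$ and the output is $\y\in\mathcal Y^n$. We write $\x_i^j=(x_i,\ldots,x_j)$ and $\x^j=\x_1^j$. Logarithms are to base $2$, $\Ind$ denotes an indicator, and $0<\epsilon<1$. The output is always a fixed sequence, never a random one.

The input alphabet may be discrete or continuous (a Borel subset of a Euclidean space), and all functions are measurable. In the continuous case $Q$ and $f$ are densities and sums over $\x$ are integrals.\footnote{Conditional expectations are then defined only almost everywhere. A density may be raised on a null set, so our lower bounds on $f$ may be taken to hold everywhere.} Sequences with $Q(\x)=0$ are ignored. A rate function is a real function $\Remp(\x,\y)$. We also allow the value $-\infty$, which imposes no requirement.

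\subsection{Fixed rate and adaptive rate systems}

A \emph{fixed rate system} has common randomness $S$, messages $m\in\{1,\ldots,M\}$, an encoder $\X(m,S)$ and a decoder $\hat m(\y,S)\in\{1,\ldots,M\}$. Its rate is $\frac1n\log M$.

\begin{definition}[Achievability]
$\Remp$ is \emph{achievable} with prior $Q$ and error probability $\epsilon$ if for every $R>0$ there is a system with $M\ge2^{nR}$ such that, for each $m$, $\X(m,S)\sim Q$ and
\[
\Pr\{\hat m(\y,S)\ne m\mid \X(m,S)=\x\}\le\epsilon
\qquad\text{whenever }\Remp(\x,\y)\ge R .
\]
\end{definition}

In an \emph{adaptive system} the message is an infinite string of bits. The feedback sent at time $i$ is a function of $(\y^i,S)$, and $X_i$ is a function of the message, $S$ and the earlier feedback. From $(\y,S)$ the decoder computes a rate $R\ge0$ and a guess of the first $\lceil nR\rceil$ message bits.

\begin{definition}[Adaptive achievability]
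$\Remp$ is \emph{adaptively achievable} with $Q$ and $\epsilon$ if there is an adaptive system such that, for every message and every $\y$, $\X\sim Q$ and
\[
\Pr\{\text{the guess is correct and }R\ge\Remp(\x,\y)\mid\X=\x\}\ge1-\epsilon
\qquad\text{for all }\x .
\]
\end{definition}

\begin{definition}[Asymptotic achievability]
A sequence of rate functions, with a sequence of priors, is \emph{asymptotically achievable} if for every $\epsilon$ there are functions $F_n$, with $F_n(t)\to t$ for each $t$, such that $F_n(\Remp)$ is achievable with error probability $\epsilon$. The adaptive notion is defined in the same way.
\end{definition}

\section{A characterization of achievable rate functions}\label{sec:char}

\subsection{Rate functions of conditional form}

For a conditional distribution $f(\x|\y)$ put
\[
R_f(\x,\y)=\frac1n\log\frac{f(\x|\y)}{Q(\x)} .
\]
The first assertion below is \cite[Theorem~5]{LF12}. The two numbered assertions are a version of it for a finite block length.

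\begin{theorem}\label{thm:main}
A sequence of rate functions is asymptotically achievable if and only if there are functions $F_n(t)\to t$ and, for each $n$, a conditional distribution $f$ such that
\[
F_n(\Remp(\x,\y))\le R_f(\x,\y)\qquad\text{for all }\x,\y .
\]
More precisely, for every $n$, $Q$ and $\epsilon$:
\begin{enumerate}
\item If $\Remp\le R_f-\frac1n\log\frac1\epsilon$ for some $f$, then $\Remp$ is achievable.
\item If $\Remp$ is achievable, then $\left(1-\frac1n\right)\Remp\le R_f+\frac1n\log\frac{4n}{1-\epsilon}$ for some $f$.
\end{enumerate}
\end{theorem}

\subsection{The conditional distribution of a system}

Take a system of either kind, fix $\y$, and let the message be uniform and independent of $S$. Let $C$ be the event that the decision is correct. Let $N$ be the number of alternatives among which the decoder chooses: $N=M$ at a fixed rate, and $N=2^{\lceil nR\rceil}$ at an adaptive rate.

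\begin{lemma}\label{lem:f}
If $\X\sim Q$, then the following is a probability distribution in $\x$:
\begin{equation}\label{eq:f}
f(\x|\y)=Q(\x)\,\E[N\cdot\Ind(C)\mid\X=\x].
\end{equation}
\end{lemma}

\begin{proof}
Since $\y$ is fixed, $N$ and the decision are functions of $S$. The message is uniform given $S$, so $\Pr\{C\mid S\}=1/N$. Therefore $\sum_\x f(\x|\y)=\E[N\cdot\Ind(C)]=1$.
\end{proof}

At a fixed rate, \eqref{eq:f} equals $\sum_m\Pr\{\hat m(\y,S)=m,\ \X(m,S)=\x\}$. This is the distribution of the re-encoded decision $\X(\hat m(\y,S),S)$ described in the overview.

\subsection{Proof of Theorem~\ref{thm:main}}

\textit{Direct part (assertion 1).}
Given $R>0$, let $A_\y=\{\x:\Remp(\x,\y)\ge R\}$. On this set $Q(\x)\le\epsilon2^{-nR}f(\x|\y)$, so
\begin{equation}\label{eq:tail}
Q(A_\y)\le\epsilon\,2^{-nR}.
\end{equation}
Draw $M=\lceil2^{nR}\rceil$ codewords independently from $Q$. The decoder outputs the index of the first codeword in $A_\y$, or $1$ if there is none. If the transmitted word $\x$ is in $A_\y$, an error requires another codeword to lie in $A_\y$. Given $\x$, this has probability at most $(M-1)Q(A_\y)\le\epsilon$.

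\medskip
\textit{Reverse part (assertion 2).}
For each integer $k\ge1$, take the system that achievability provides for $R=k/n$, and let $f_k$ be its distribution \eqref{eq:f}. Then
\begin{equation}\label{eq:fk}
f_k(\x|\y)\ge(1-\epsilon)\,2^kQ(\x)\qquad\text{whenever }n\Remp(\x,\y)\ge k .
\end{equation}
Put $f_0=Q$, for which the inequality in \eqref{eq:fk} holds everywhere. Average with geometric weights:
\[
f=(1-2^{-1/n})\sum_{k\ge0}2^{-k/n}f_k .
\]
By convexity $2^{-u}\le1-u/2$ on $[0,1]$, so $1-2^{-1/n}\ge\frac1{2n}$. Given $(\x,\y)$, keep only the term $k=\max(0,\lfloor n\Remp\rfloor)$. Since $k\ge n\Remp-1$,
\[
\frac{f(\x|\y)}{Q(\x)}\ \ge\ \frac{1-\epsilon}{2n}\,2^{(1-1/n)k}\ \ge\ \frac{1-\epsilon}{4n}\,2^{(n-1)\Remp(\x,\y)} .
\]
Taking logarithms gives assertion 2.

\medskip
\textit{The asymptotic statement.}
If $F_n(\Remp)\le R_f$, then $F_n(\Remp)-\frac1n\log\frac1\epsilon$ is achievable by assertion 1. Conversely, if $F_n(\Remp)$ is achievable with $\epsilon=\frac12$, then $(1-\frac1n)F_n(\Remp)-\frac1n\log(8n)\le R_f$ for some $f$ by assertion 2. In both cases the modified $F_n(t)$ still tends to $t$. \hfill$\Box$

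\subsection{Comments on the proof}

Both modifications of $F_n$ are affine. The theorem therefore also holds when only functions $F_n(t)=\gamma_nt-\delta_n$ with $\gamma_n\to1$ and $\delta_n\to0$ are admitted, as remarked in \cite[Section~V-F]{LF12}.

Lemma~\ref{lem:f} has three further consequences. The first is a converse for adaptive systems, where no averaging over rates is needed. The second is \cite[Theorem~1]{LF12}, which was the starting point of the original proof. The third is \cite[Theorem~3]{LF12}, with the constant $e$ reduced to $2$. Its adaptive case is left unfinished in the appendix of \cite{LF12}.

\begin{corollary}\label{cor:cons}
\leavevmode
\begin{enumerate}
\item If $\Remp$ is adaptively achievable, then $\Remp\le R_f+\frac1n\log\frac1{1-\epsilon}$ for some $f$.
\item If $\Remp$ is achievable or adaptively achievable, then $Q\{\Remp(\X,\y)\ge R\}\le2^{-nR}/(1-\epsilon)$ for all $\y$ and $R$. If this probability is at most $\epsilon2^{-nR}$ for all $\y$ and $R>0$, then $\Remp$ is achievable.
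\item For a system as in Lemma~\ref{lem:f}, with fixed or adaptive rate $R$, define the good-put $\Rgood(\x,\y)=\E[R\cdot\Ind(C)\mid\X=\x]$. Then $Q\{\Rgood(\X,\y)\ge t\}\le2\cdot2^{-nt}$ for all $t$, and $\Rgood-\frac1n\log\frac2\epsilon$ is achievable.
\end{enumerate}
\end{corollary}

\begin{proof}
1) Given $\X=\x$, we have $N\cdot\Ind(C)\ge2^{n\Remp(\x,\y)}$ with probability at least $1-\epsilon$. Substitute this in \eqref{eq:f}.

2) The first claim is trivial for $R\le0$. For $R>0$, the system for rate $R$, or the adaptive system, has $f\ge(1-\epsilon)2^{nR}Q$ on $A_\y$. Sum over $A_\y$. For the second claim, note that the direct part used only \eqref{eq:tail}.

3) We have $2^{nR\cdot\Ind(C)}\le1+N\cdot\Ind(C)$, so Jensen's inequality gives $2^{n\Rgood}Q\le Q+f$. Summing over $\{\Rgood\ge t\}$ gives the first claim. The second is assertion 1 of the theorem, applied to the distribution $(Q+f)/2$.
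\end{proof}

The averaging in the reverse part costs about $\log n$ bits. A loss of this order cannot be avoided.

\begin{example}
Let $Q$ be uniform on $\{0,1\}^n$, number the inputs $i=1,\ldots,2^n$, and set $\Remp=\frac1n\log(\epsilon2^n/i)$. Then \eqref{eq:tail} holds, so $\Remp$ is achievable. If $\Remp\le R_f+\delta$, then $f$ gives the $i$-th input a probability of at least $2^{-n\delta}\epsilon/i$. Summing over $i$ yields $\delta\ge\frac1n\log(\epsilon n\ln2)$.
\end{example}

\section{Rate adaptivity}\label{sec:adapt}

\subsection{The scheme}\label{sec:scheme}

We use the iterated rateless scheme of \cite[Section~VII]{LF12}, with its randomness written out. Its parameters are integers $K\ge1$, $b_0\ge0$ and $1\le d\le n$, a threshold $\psi^*$, and a metric $\psi_j^k(\x,\y)\ge0$, defined for $0\le j<k\le n$ and depending only on $\x^k$ and $\y^k$. Feedback is limited to one bit at each of the times $1,d+1,2d+1,\ldots$, and arrives $d$ symbols later. Those of these times that are at most $n-d+1$ are called \emph{test times}. There are at most $n/d$ of them.

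Choose maps $G_i$ such that $G_i(\x^{i-1},U)\sim Q(\cdot|\x^{i-1})$ when $U$ is uniform on $[0,1]$. For example, identify $\mathcal X$ with a Borel subset of the line and invert the conditional distribution function. The common randomness is an array of independent uniform variables $U_{i,w}$, where $1\le i\le n$ and $w$ is an integer modulo $2^K$.

Transmission proceeds in blocks. In a block that starts after time $j$, the codeword of $w$ agrees with the past input $\X^j$ and continues by $z_i=G_i(\mathbf z^{i-1},U_{i,w})$. The encoder sends the codeword indexed by the next $K$ message bits. The decoder forms the codewords from its own reconstruction of $\X^j$. At each test time $k>j+b_0$ it looks for a codeword with $\psi_j^k\ge\psi^*$. If there is one, it outputs the first such index and signals the encoder, and the block ends at time $k+d-1$. The final rate $R$ is $K/n$ times the number of decoded blocks.

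\subsection{The performance of the scheme}

The following is \cite[Theorem~7]{LF12}.

\begin{theorem}\label{thm:adapt}
Suppose that there are a constant $L>0$ and a function $g\ge0$ such that, for all $\x$ and $\y$:
\begin{enumerate}
\item \textbf{Tail condition:} $Q\{\psi_j^k(\X,\y)\ge t\mid\X^j=\x^j\}\le L/t$ whenever $k-j>b_0$ and $t>0$.
\item \textbf{Summability:} for every family of disjoint segments $(j_b,k_b]$, possibly empty, that leaves $m_0$ of the $n$ symbols uncovered,
\[
\log\psi_0^n\le\sum_b\log\psi_{j_b}^{k_b}+m_0\,g(\psi_0^n).
\]
\end{enumerate}
Put $c=\log\frac{nL}{d\epsilon}$ and $b_1=b_0+2d-1$, and suppose that $K+c>0$. With the threshold $\psi^*=2^{K+c}$, the scheme adaptively achieves $F_n(\Remp)$, where
\[
\Remp=\frac1n\log\psi_0^n,\qquad
F_n(t)=\frac{Kt}{K+c+b_1\,g(2^{nt})}-\frac Kn .
\]
\end{theorem}

The condition $K+c>0$ is automatic when $L\ge1$, and is implicit in the proof in \cite{LF12}. That paper states the tail condition with a nondecreasing sequence $L_{k-j}$, which implies ours with $L=L_n$ and gives the same $F_n$. The proof below also covers its thresholds $\psi^*L_{k-j}/L_n$, since they are at most $\psi^*$ and give the same bound on the probability that a wrong word passes a test.

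\subsection{Proof of Theorem~\ref{thm:adapt}}

Fix the message and $\y$.

\textit{The input distribution.}
Let $W_i$ be the index being sent at time $i$, and put $V_{i,s}=U_{i,W_i+s}$. The shift $W_i$ is determined by the entries of $U$ at earlier times, so the $V_{i,s}$ are again independent and uniform. Since $X_i=G_i(\X^{i-1},V_{i,0})$, the input has distribution $Q$ and is independent of the entries with $s\ne0$. For $s\ne0$, let $\Z(j,s)$ agree with $\X$ up to time $j$ and continue by $z_i=G_i(\mathbf z^{i-1},V_{i,s})$. Given $\X=\x$, this word has distribution $Q(\cdot|\x^j)$.

\textit{The error probability.}
Condition on $\X=\x$, and run the stopping rule as if $\x$ were the only codeword. This reference run is deterministic and tests at most $n/d$ pairs $(j,k)$. By the tail condition, the probability that some $\Z(j,s)$ passes one of these tests is at most
\[
\frac nd\cdot2^K\cdot\frac{L}{2^{K+c}}=\epsilon .
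\]
Suppose that none passes. If the decoder has so far followed the reference run and decoded correctly, then its codewords at the next test $(j,k)$ agree up to time $k$ with $\x$ and the words $\Z(j,s)$. Only $\x$ can pass. By induction, the decoder follows the reference run to the end, and all its decisions are correct.

\textit{The rate.}
Let the reference run consist of $B-1$ decoded blocks and one final undecoded block, possibly empty. Consider any of these $B$ blocks, starting after time $j$. Let $k$ be the time of its last failed test, or $k=j$ if there is none. The first feedback time $k'$ after $\max(k,j+b_0)$ satisfies $k'\le k+b_0+d$. Either the block is decoded at $k'$, or $k'>n-d+1$. In both cases the block ends by time $k'+d-1\le k+b_1$.

Thus each block consists of a segment $(j,k]$, which is empty or has $\log\psi_j^k<K+c$, and at most $b_1$ further symbols. Summability, applied to the nonempty segments, gives
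\[
n\Remp\le B\,\bigl(K+c+b_1\,g(\psi_0^n)\bigr).
\]
Hence $R=(B-1)K/n\ge F_n(\Remp)$. \hfill$\Box$

\subsection{Causal conditional distributions}

We now return to the rate functions of Theorem~\ref{thm:main}, and obtain \cite[Theorem~8]{LF12} with the metric used there.

\begin{corollary}
Let $\mathcal X$ be finite, and suppose that every nonzero $Q(x_i|\x^{i-1})$ is at least $2^{-r}$. Let $P(\x|\y)=\prod_iP(x_i|\x^{i-1},\y^{i+D})$ for an integer $D\ge0$, where $\y^{i+D}=\y$ if $i+D>n$. Put
\[
a=\log\frac{n|\mathcal X|^D}{d\epsilon}+(2d-1)r .
\]
Then $\frac{K}{K+a}R_P-\frac Kn$ is adaptively achievable for every $K$, and so is $R_P-3\sqrt{ra/n}$. In particular, for fixed $r$, $D$ and $d$, the rate function $R_P$ is asymptotically adaptively achievable.
\end{corollary}

\begin{proof}
Take $b_0=0$ and
\[
\psi_j^k=\prod_{i=j+1}^k\frac{P(x_{i-D}|\x^{i-D-1},\y^i)}{Q(x_i|\x^{i-1})},
\]
where numerators with $i\le D$ equal $1$. Each factor is at most $2^r$, so summability holds with $g=r$.

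The expectation of $\psi_j^k$ given $\x^j$ is at most the sum, over $\x_{j+1}^k$, of the product of the numerators. Bound the numerators with $i-D\le j$ by $1$. The others form a distribution of $\x_{j+1}^{k-D}$, and at most $D$ symbols remain to be summed over. The expectation is therefore at most $|\mathcal X|^D$, and Markov's inequality gives the tail condition with $L=|\mathcal X|^D$. Since $R_P\le\frac1n\log\psi_0^n$, Theorem~\ref{thm:adapt} gives the first claim.

For the second, only values $t=R_P\in(0,r]$ matter. We may assume that $r\ge1$, since otherwise $Q$ is a point mass and $R_P\le0$. With $K=\lceil\sqrt{nra}\,\rceil$ the loss is
\[
t-F_n(t)\le\frac{ra}{K}+\frac Kn\le2\sqrt{\frac{ra}{n}}+\frac1n\le3\sqrt{\frac{ra}{n}} . \qedhere
\]
\end{proof}

\section{Comments \& comparison with previous techniques}\label{sec:comments}

\subsection{The characterization}

The only earlier proof of the characterization known to us is the one in \cite{LF12}. Its reverse part passes through Theorem~1, Lemmas~2 and~1, and Theorem~4 of that paper. As its authors note, the comparison with a uniform variable can be replaced by an integration by parts. That step is an instance of the calibration of $p$-values into likelihood ratios \cite{SSVV11,VW21}. Even in this shorter form, the route has three stages: prove a tail bound, integrate it, and normalize. Here each $f_k$ is a distribution from the outset, and \eqref{eq:fk} is simply the reliability requirement, so only a geometric series remains. Our estimate at finite $n$ is two bits weaker over the whole block than the one inside their proof, which does not affect the theorem.

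The ingredients have precedents. For a fixed $M$, the identity behind Lemma~\ref{lem:f} underlies the meta-converse of Polyanskiy, Poor and Verd\'u \cite{PPV10}, and it is a constraint in Matthews' linear program for that bound \cite{Mat12}. It also appears in \cite[Section~IV-E]{LF12}, where it is used to bound the tail of the good-put. Re-encoding is used in \cite[Section~VIII-E]{LF12} to sketch a source code for the noise of a modulo-additive channel. Averaging over a discrete scale is standard in universal coding, and the direct part is Shannon's threshold argument \cite{Sha57}. What we add is to take the terms of the identity as the distribution required by the theorem, and to let $N$ be random. The latter gives parts 1 and 3 of Corollary~\ref{cor:cons}.

\subsection{Rate adaptivity}

Section~\ref{sec:adapt} shortens an existing argument rather than replacing it. The scheme, its two conditions, the union bound and the use of the last failed test are due to Lomnitz and Feder \cite{LF12}, and iterated rateless coding goes back to \cite{ESSG10}. We charge every block the same amount, which removes their division into long and short blocks and the maximization over the number of long ones. The relabelling $V_{i,s}=U_{i,W_i+s}$ gives, in one step, both the input distribution and the distribution of the wrong codewords given the entire input.

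\begin{thebibliography}{9}

\bibitem{LF11}
Y.~Lomnitz and M.~Feder, ``Communication over individual channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, 2011; arXiv:0901.1473.

\bibitem{LF12}
Y.~Lomnitz and M.~Feder, ``Communication over individual channels -- a general framework,'' arXiv:1203.1406, 2012.

\bibitem{SF09}
O.~Shayevitz and M.~Feder, ``Achieving the empirical capacity using feedback: Memoryless additive models,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~3, 2009; arXiv:0808.4135.

\bibitem{ESSG10}
K.~Eswaran, A.~D. Sarwate, A.~Sahai, and M.~Gastpar, ``Zero-rate feedback can achieve the empirical capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010; arXiv:0711.0237.

\bibitem{SSVV11}
G.~Shafer, A.~Shen, N.~Vereshchagin, and V.~Vovk, ``Test martingales, Bayes factors and $p$-values,'' \emph{Statistical Science}, vol.~26, no.~1, 2011; arXiv:0912.4269.

\bibitem{VW21}
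V.~Vovk and R.~Wang, ``E-values: Calibration, combination, and applications,'' \emph{Annals of Statistics}, vol.~49, no.~3, 2021; arXiv:1912.06116.

\bibitem{PPV10}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{Mat12}
W.~Matthews, ``A linear program for the finite block length converse of Polyanskiy--Poor--Verd\'u via non-signalling codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~12, 2012; arXiv:1109.5417.

\bibitem{Sha57}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Information and Control}, vol.~1, no.~1, pp.~6--25, 1957.

\end{thebibliography}

\end{document}
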